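\documentclass[10pt,leqno]{article}
\usepackage{amsmath,amsthm,amsfonts,amssymb}
\usepackage[letterpaper]{geometry}

\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\bT}{{\mathbb T}}
\newcommand{\bE}{{\mathbb E}}
\newcommand{\bL}{{\mathbb L}}
\newcommand{\bD}{{\mathbb D}}
\newcommand{\cG}{{\mathcal G}}
\newcommand{\cM}{{\mathcal M}}
\newcommand{\cN}{{\mathcal N}}
\newcommand{\cQ}{{\mathcal Q}}
\newcommand{\cT}{{\mathcal T}}
\newcommand{\cU}{{\mathcal U}}
\newcommand{\cV}{{\mathcal V}}
\newcommand{\oN}{\overline{\mathcal N}}
\newcommand{\tA}{\tilde A}
\newcommand{\uv}{{\underline v}}
\newcommand{\eps}{\epsilon}
\newcommand{\im}{\operatorname{Im}}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{ass}[theo]{Assumption}
\newtheorem{defn}[theo]{Definition}
\theoremstyle{remark}
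\newtheorem{rem}[theo]{Remark}
\numberwithin{equation}{section}

\title{A short justification of resonant geometric optics with boundary layers for quasilinear hyperbolic boundary problems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Hernandez's theorem that the leading term of weakly nonlinear geometric optics, including its elliptic boundary layer, approximates the exact solution of a uniformly stable quasilinear hyperbolic boundary problem. The exact and approximate solutions are compared directly, by means of the classical Kreiss estimate for Lipschitz coefficients and Duhamel's formula in the normal variable. The argument needs no singular pseudodifferential calculus, no simultaneous Picard iteration and no complex transport equations. The same tools construct the exact solution and the profile on a time interval independent of the wavelength.
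\end{abstract}

\tableofcontents

\section{Introduction}

Write $x=(x',x_d)=(t,y,x_d)=(t,x'')$, with $x_0=t$, and $\partial_j=\partial_{x_j}$. In the half-space $x_d\geq0$ we study
\begin{equation}\label{orig}
\sum_{j=0}^dA_j(v_\eps)\partial_jv_\eps=f(v_\eps),\qquad
b(v_\eps)|_{x_d=0}=g_0+\eps G\Big(x',\frac{\beta\cdot x'}{\eps}\Big),\qquad v_\eps=u_0\text{ in }t<0.
\end{equation}
The real $N\times N$ matrices $A_j$ and the maps $f$, $b$ are smooth, $A_0=I$, $f(u_0)=0$ and $b(u_0)=g_0\in\R^p$. The datum $G(x',\theta)$ is $2\pi$-periodic in $\theta$, and $\beta\in\R^d\setminus0$.

Coulombel, Gu\`es and Williams \cite{cgw} justified the leading term of geometric optics for \eqref{orig} when all interior phases generated by $\beta$ are real. Hernandez \cite{h} extended this to every regular boundary frequency, where nonreal phases produce a boundary layer. We reprove his theorem. Apart from standard inequalities in Sobolev spaces, the only result we quote is the classical linear theory, stated as Proposition \ref{kreiss}.

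\subsection{The problem and its reformulations}

\subsubsection{The perturbation and the singular system}

Put $v_\eps=u_0+\eps u_\eps$, and from now on write $A_j(v)$ for $A_j(u_0+v)$. Choose smooth matrices $B$, $F$ with $B(v)v=b(u_0+v)-g_0$ and $A_d(v)F(v)v=f(u_0+v)$, and let $\tA_j=A_d^{-1}A_j$. We assume the following.

\begin{ass}\label{a1}
For $v$ near $0$ and $\xi\in\R^d\setminus0$, the eigenvalues of $\sum_{j=1}^d\xi_jA_j(v)$ are real, semisimple and of constant multiplicity. The matrix $A_d(0)$ is invertible and has $p$ positive eigenvalues, counted with multiplicity.
\end{ass}

\begin{ass}[Uniform stability]\label{a2}
For $\zeta=(\tau-i\gamma,\eta)\neq0$ with $\gamma\geq0$, the matrix $B(0)$ maps the stable subspace of $-i\sum_{j<d}\zeta_j\tA_j(0)$, extended by continuity to $\gamma=0$, isomorphically onto $\C^p$.
\end{ass}

\begin{ass}\label{a3}
The matrix $\Lambda:=-\sum_{j<d}\beta_j\tA_j(0)$ is diagonalizable over $\C$.
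\end{ass}

Sums over $j<d$ start at $j=0$. The first two assumptions are those of \cite{h}, and the third is part of the definition of a regular boundary frequency there.

If $U_\eps(x,\theta)$, $\theta\in\bT=\R/2\pi\Z$, solves the \emph{singular system}
\begin{equation}\label{sing}
\begin{split}
&\partial_dU_\eps+\sum_{j<d}\tA_j(\eps U_\eps)\Big(\partial_j+\frac{\beta_j}{\eps}\partial_\theta\Big)U_\eps=F(\eps U_\eps)U_\eps,\\
&B(\eps U_\eps)U_\eps|_{x_d=0}=G,\qquad U_\eps=0\text{ in }t<0,
\end{split}
\end{equation}
then $u_\eps(x)=U_\eps(x,\beta\cdot x'/\eps)$ gives a solution of \eqref{orig}.

Let $H^r_T=H^r((-\infty,T)\times\R^{d-1}\times\bT)$, with norm $|\cdot|_r$. We regard $U(x,\theta)$ as a function of $x_d\geq 0$ with values in $H^r_T$, so that $U(0)$ is its boundary trace. The norms of $L^2(x_d,H^r_T)$ and $L^\infty(x_d,H^r_T)$ are written $|U|_{2,r}$ and $|U|_{\infty,r}$, and
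\[
\|U\|_r:=|U|_{\infty,r}+|U|_{2,r},\qquad |U|_{E^s_T}:=|U|_{\infty,s}+|U|_{2,s+1}.
\]
As in \cite{h}, $E^s_T$ consists of the elements of $C(x_d,H^s_T)\cap L^2(x_d,H^{s+1}_T)$ that vanish for $x_d\geq D$, where $D$ is a large constant independent of $\eps$. Throughout, $s$ is an integer with
\[
s>\frac{d+3}{2}.
\]
Thus $H^{s-1}_T$ is an algebra contained in $L^\infty$. By translation in $t$, the constants in the Sobolev, Moser and interpolation inequalities do not depend on $T$.

\subsubsection{The approximate solution}

Write $\Lambda=\sum_{m=1}^M\omega_mP_m$, with distinct eigenvalues $\omega_m$ and spectral projectors $P_m$. The phases are $\phi_m=\beta\cdot x'+\omega_mx_d$, and the ansatz is
\begin{equation}\label{ansatz}
\cU^0_\eps(x,\theta)=\uv(x)+\sum_{m=1}^M\sigma_m\Big(x,\theta+\omega_m\frac{x_d}{\eps}\Big),\qquad
u^a_\eps(x)=\uv(x)+\sum_{m=1}^M\sigma_m\Big(x,\frac{\phi_m(x)}{\eps}\Big).
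\end{equation}
Each $\sigma_m=P_m\sigma_m$ is periodic and contains only the harmonics $e^{in\theta}$ with $n\neq0$ and $n\im\omega_m\geq0$. Its Fourier series gives the meaning of \eqref{ansatz} for nonreal $\omega_m$. The terms with real $\omega_m$ are called \emph{hyperbolic}. The others are \emph{elliptic} and form the boundary layer. We call $(\uv,\sigma_1,\dots,\sigma_M)$ a \emph{leading profile} if it satisfies the boundary and initial conditions and its hyperbolic part satisfies the usual profile equation. Definition \ref{profile} states this precisely.

\subsubsection{The main theorem}

Assumptions \ref{a1}--\ref{a3} are in force from now on, and $G\in H^{s+1}_T$ is real and vanishes for $t<0$.

\begin{theo}\label{main}
Let $U_\eps$, $0<\eps\leq\eps_0$, be real solutions of \eqref{sing} that are bounded in $E^s_T$, and let $\cU^0_\eps$ be given by a leading profile on $t<T$. Then $\cU^0_\eps$ is bounded in $E^s_T$, and
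\[
|U_\eps-\cU^0_\eps|_{E^{s-1}_T}\to0\quad\text{as }\eps\to0.
\]
In particular, $u_\eps-u^a_\eps\to0$ in $L^\infty(\{t<T,\ x_d\geq0\})$.
\end{theo}

This contains the main result of \cite{h} (Theorem 2.41 of the arXiv version, announced there as Theorems 1.16 and 1.17). Indeed, the exact solutions in \cite{h} are those of Williams \cite[Theorem 7.1]{w}, which are bounded in $E^s_T$, and the profile built in \cite{h} is a leading profile in our sense (Remark \ref{compare}). We lose no existence time, and our condition on $s$ is weaker than the condition $s\geq1+[2d+5+\frac{d+1}2]$ imposed there.

In \cite{h} the exact solutions are quoted from \cite{w}, and the hyperbolic profiles are obtained by reference to \cite{cgw}. Our tools also give both, so we need neither source.

\begin{theo}\label{exist}
Suppose also that $G$ has bounded support. Then there are $T_0,\eps_0,D>0$ such that
\begin{itemize}
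\item[(i)] for $0<\eps\leq\eps_0$, the system \eqref{sing} has real solutions $U_\eps$ bounded in $E^s_{T_0}$;
\item[(ii)] there is a real leading profile on $t<T_0$.
\end{itemize}
\end{theo}

Theorem \ref{main} is proved in Section \ref{s2}. Section \ref{s3}, which proves Theorem \ref{exist}, is not used in that proof.

\subsection{Earlier work and the role of the boundary layer}

The proofs in \cite{cgw,h} use the simultaneous Picard iteration of Joly, M\'etivier and Rauch \cite{jmr}: the $n$th iterate for \eqref{sing} is compared with the $n$th iterate for the profile equations. Each comparison relies on a linear estimate from \cite{w}, proved with a singular pseudodifferential calculus. The same plan is followed for pulses in \cite{cw}. To treat the layer, \cite{h} classifies the complex resonances, solves complex transport equations to first order at $x_d=0$ by means of auxiliary wave equations, and introduces elliptic iterates and a second projector. Kilque \cite{kilque} constructs leading profiles for several boundary phases, building the evanescent part from its trace, but does not address convergence.

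The layer is of size $O(1)$ in $L^\infty$ but only $O(\sqrt\eps)$ in $L^2(x_d)$. We measure every source term in $L^2(x_d)$, so all interactions involving the layer are negligible. The elliptic profiles therefore need no interior equation, and only their traces matter.

\subsection{Use of Duhamel's formula in the error analysis}

The proof rests on three observations.
\begin{enumerate}
\item On each graph $\theta=\text{const}+\beta\cdot x'/\eps$, the linearization of \eqref{sing} is an ordinary boundary problem whose coefficients are Lipschitz uniformly in $\eps$. Integrating the classical estimate over these graphs gives a uniform $L^2$ estimate (Lemma \ref{L2}).
\item If the tangential terms of size $O(1)$ are treated as a source, \eqref{sing} is a constant coefficient ODE in $x_d$ for each harmonic. Duhamel's formula then turns $L^2(x_d)$ bounds into $L^\infty(x_d)$ bounds (Lemma \ref{ode}). It loses one derivative, which the definition of $E^s_T$ allows.
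\item The same formula produces a corrected approximate solution. By the Riemann--Lebesgue lemma, the profile equation says that the correction is small (Lemma \ref{avg}).
\end{enumerate}

Several ingredients are borrowed. The uniform Lipschitz bound on $\eps u_\eps$ is a familiar source of stability in weakly nonlinear optics; see \cite{gues}. Filtering by the fast group, averaging and extracting a limit is Schochet's method \cite{schochet}, applied here in $x_d$ instead of $t$. Approximation by trigonometric polynomials to avoid small divisors comes from \cite{jmr,cgw}. The remark that an elliptic term with zero trace is uniformly small is from \cite{h}. What we add is the use of observations 1 and 2 in place of the singular calculus, and the direct comparison that results.

\section{Profile equations and error analysis}\label{s2}

\subsection{The periodic ansatz and the profile equations}

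Let $\cM(a)=\sum_{j<d}\beta_j\,d\tA_j(0)a$, extended linearly to complex $a$, and set
\begin{gather*}
\bD_\eps=\partial_d-\frac1\eps\Lambda\partial_\theta,\qquad \bL_\eps(a)=\bD_\eps-\cT_\eps(a),\\
\cT_\eps(a)=F(\eps a)-\sum_{j<d}\tA_j(\eps a)\partial_j-\sum_{j<d}\beta_j\frac{\tA_j(\eps a)-\tA_j(0)}{\eps}\,\partial_\theta .
\end{gather*}
The interior equation in \eqref{sing} is $\bL_\eps(U_\eps)U_\eps=0$. The coefficients of the tangential operator $\cT_\eps(a)$ are smooth functions of $(\eps,a)$ up to $\eps=0$, where
\[
\cT_0(a)=F(0)-\sum_{j<d}\tA_j(0)\partial_j-\cM(a)\partial_\theta .
\]
Put $\cN(U)=\cT_0(U)U$. For $a,U,U'$ in a bounded subset of $H^s_T$ and small $\eps\geq0$, the algebra property and pointwise bounds give
\begin{equation}\label{nl}
|\cT_\eps(a)W|_s\leq C|W|_{s+1},\qquad |(\cT_\eps(a)-\cT_0(a))W|_0\leq C\eps|W|_1,\qquad |\cN(U)-\cN(U')|_0\leq C|U-U'|_1 .
\end{equation}

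Expand $V=\sum_{n,m}P_mV_n(x)e^{in\theta}$. Let $\Pi_0$, $\Pi_+$ and $\Pi_-$ retain the terms for which $n\im\omega_m$ is zero, positive and negative, respectively. Let $S(\xi)=e^{\xi\Lambda\partial_\theta}$ multiply the $(n,m)$ term by $e^{in\omega_m\xi}$, and write $S_\eps=S(x_d/\eps)$. By Parseval's identity there are $C,c>0$ such that, as operators on $H^r_T$,
\begin{equation}\label{dich}
|S(\xi)\Pi_0|\leq C\quad(\xi\in\R),\qquad |S(\pm\xi)\Pi_\pm|\leq Ce^{-c\xi}\quad(\xi\geq0).
\end{equation}
These families are strongly continuous in $\xi$.

We encode the ansatz \eqref{ansatz} by the single function $V=\uv+\sum_m\sigma_m(x,\theta)$. Its mean is $\uv$, and $\sigma_m=P_m(V-\uv)$. The condition on the harmonics is $\Pi_-V=0$, and
\[
\cU^0_\eps=S_\eps V,\qquad V=V_h+V_e,\qquad V_h:=\Pi_0V,\qquad V_e:=\Pi_+V.
\]

To state the profile equation, give each hyperbolic term its own periodic variable. With $\vartheta=(\theta_1,\dots,\theta_M)$, let $\cV_h(x,\vartheta)=\uv+\sum_{\omega_m\in\R}\sigma_m(x,\theta_m)$ and
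\begin{equation}\label{Q}
\cQ:=F(0)\cV_h-\sum_{j<d}\tA_j(0)\partial_j\cV_h-\cM(\cV_h)\sum_m\partial_{\theta_m}\cV_h=\sum_\alpha Q_\alpha(x)e^{i\alpha\cdot\vartheta}.
\end{equation}
Each $\alpha\in\Z^M$ in this sum has at most two nonzero entries, and $\alpha\cdot\omega:=\sum_i\alpha_i\omega_i$ is real. Write $n_\alpha=\sum_i\alpha_i$. The hyperbolic projector of \cite{cgw,h} is
\[
\bE_h\cQ=Q_0+\sum_{\omega_m\in\R}\ \sum_{\alpha\neq0,\ \alpha\cdot\omega=n_\alpha\omega_m}P_mQ_\alpha e^{in_\alpha\theta_m}.
\]
The condition in the inner sum is the resonance relation $\alpha\cdot\phi=n_\alpha\phi_m$. Since the $\omega_i$ are distinct, the two numbers $n_\alpha$ and $\alpha\cdot\omega$ determine $\alpha$ once the positions of its two possibly nonzero entries are given. This has two consequences. First,
\begin{equation}\label{zero}
n_\alpha=0\text{ and }\alpha\cdot\omega=0\quad\Longrightarrow\quad\alpha=0 .
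\end{equation}
Second, at most $M^2$ indices $\alpha$ contribute to each harmonic $e^{in\theta_m}$. Hence
\[
\oN(V_h):=(\bE_h\cQ)(x,\theta,\dots,\theta)
\]
satisfies $|\oN(V_h)|_0\leq C|\cQ|_{L^2(x',\vartheta)}$, and likewise for differences. For $V_h,V_h'$ in a bounded subset of $H^s_T$, the functions $\cV_h,\cV_h'$ and their $\vartheta$-derivatives are bounded pointwise, so
\begin{equation}\label{nbar}
|\oN(V_h)-\oN(V_h')|_0\leq C|V_h-V_h'|_1 .
\end{equation}

\begin{defn}\label{profile}
A \emph{leading profile} on $t<T$ is a function $V\in E^s_T$ with $\Pi_-V=0$ and
\begin{equation}\label{peq}
\partial_dV_h=\oN(V_h),\qquad B(0)V(0)=G,\qquad V=0\text{ in }t<0.
\end{equation}
\end{defn}

\begin{rem}\label{compare}
Since $\bE_h\cV_h=\cV_h$, the first equation in \eqref{peq} is the restriction to the diagonal of
\[
\bE_h\Big(\partial_d\cV_h+\sum_{j<d}\tA_j(0)\partial_j\cV_h+\cM(\cV_h)\sum_m\partial_{\theta_m}\cV_h\Big)=\bE_h\big(F(0)\cV_h\big),
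\]
and is equivalent to it. This is the hyperbolic subsystem of \cite[Section 2.3]{h}, with all resonances included. The profile $\cV^0$ of \cite{h} satisfies this equation and the boundary and initial conditions, so $V=\cV^0(x,\theta,\dots,\theta)$ is a leading profile. We do not use the further conditions imposed there on the elliptic part, nor the additional regularity in $x_d$.
\end{rem}

\subsection{Two linear estimates}

The following is the classical theory of uniformly stable problems. It is due to Kreiss \cite{kreiss}; see also \cite[Chapter 7]{cp}. Constant multiplicities are covered by \cite{m1}, and Lipschitz coefficients by \cite{m2}. For a textbook account see \cite[Chapter 9]{bgs}.\footnote{Uniform stability at $0$ persists at nearby states, which fixes $\rho$. The estimate on $t<T$ follows from the theory on the whole time axis by extending $v$ and using causality. The zero order term is absorbed for large $\gamma$.} It involves no small parameter and no periodic variable.

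\begin{prop}\label{kreiss}
Let $\Omega_T=\{t<T,\ x_d>0\}$ and $L_v=\partial_d+\sum_{j<d}\tA_j(v)\partial_j-F(v)$. Under Assumptions \ref{a1} and \ref{a2} there is $\rho>0$ such that the following hold for $v:\Omega_T\to\R^N$ with $|v|\leq\rho$ and $|\nabla v|\leq K$.
\begin{itemize}
\item[(a)] There are $C$ and $\gamma_0$, depending only on $K$, such that for $\gamma\geq\gamma_0$ and every $w\in H^1(\Omega_T)$ vanishing in $t<0$,
\[
\gamma|e^{-\gamma t}w|^2_{L^2}+|e^{-\gamma t}w|_{x_d=0}|^2_{L^2}\leq C\Big(\gamma^{-1}|e^{-\gamma t}L_vw|^2_{L^2}+|e^{-\gamma t}B(v)w|_{x_d=0}|^2_{L^2}\Big).
\]
\item[(b)] Let $v\in H^\infty$ have bounded support, and let $h,g\in H^\infty$ vanish in $t<0$. Then the problem $L_vw=h$, $B(v)w|_{x_d=0}=g$ has a unique solution $w\in H^\infty(\Omega_T)$ vanishing in $t<0$. Moreover $|w|_{H^k}\leq C_k(|h|_{H^k}+|g|_{H^k})$, where $C_k$ depends on $T$ and on finitely many Sobolev norms of $v$.
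\end{itemize}
\end{prop}

Part (b) is used only in Section \ref{s3}. We write $W^\gamma=e^{-\gamma t}W$.

\begin{lem}\label{L2}
Let $a(x,\theta)$ be real and satisfy
\begin{equation}\label{lip}
|a|+|\nabla_{x',\theta}\,a|+|\eps\partial_da|\leq K,\qquad 0<\eps\leq\min(1,\rho/K).
\end{equation}
There are $C$ and $\gamma_0$, depending only on $K$, such that for $\gamma\geq\gamma_0$ and every $W\in H^1(\Omega_T\times\bT)$ vanishing in $t<0$,
\begin{equation}\label{est}
\gamma^{1/2}|W^\gamma|_{2,0}+|W^\gamma(0)|_0\leq C\Big(\gamma^{-1/2}|(\bL_\eps(a)W)^\gamma|_{2,0}+|(B(\eps a)W)^\gamma(0)|_0\Big).
\end{equation}
\end{lem}

\begin{proof}
For $\theta\in\bT$ put $W_{[\theta]}(x)=W(x,\theta+\beta\cdot x'/\eps)$ and $v=\eps a_{[\theta]}$. By the chain rule,
\begin{equation}\label{shift}
(\bL_\eps(a)W)_{[\theta]}=L_vW_{[\theta]},\qquad \partial_jv=(\eps\partial_ja+\beta_j\partial_\theta a)_{[\theta]}\ \ (j<d),\qquad\partial_dv=(\eps\partial_da)_{[\theta]} .
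\end{equation}
Thus $|v|\leq\rho$ and $|\nabla v|\leq CK$, uniformly in $\eps$ and $\theta$. For almost every $\theta$ we have $W_{[\theta]}\in H^1(\Omega_T)$. Apply Proposition \ref{kreiss}(a) to it and integrate in $\theta$. This gives \eqref{est}, because the map $(x,\theta)\mapsto(x,\theta+\beta\cdot x'/\eps)$ preserves measure, both in the interior and on the boundary.
\end{proof}

For $H$ vanishing in $x_d\geq D$, define
\[
(\cG_\eps H)(x_d)=\int_0^{x_d}S\Big(\frac{x_d-z}\eps\Big)\Pi_+H(z)\,dz-\int_{x_d}^\infty S\Big(\frac{x_d-z}\eps\Big)(\Pi_0+\Pi_-)H(z)\,dz .
\]

\begin{lem}\label{ode}
Let $H\in L^2(x_d,H^r_T)$ vanish for $x_d\geq D$, let $q=\Pi_+q\in H^r_T$, and let $0<\eps\leq1$. Then $Y=S_\eps q+\cG_\eps H$ is the only solution in $L^2(x_d,H^0_T)$ of $\bD_\eps Y=H$, $\Pi_+Y(0)=q$. With $C$ independent of $\eps$ and $T$,
\begin{equation}\label{odeest}
\|Y\|_r\leq C(|q|_r+|H|_{2,r}),\qquad |S_\eps q|_{2,r}\leq C\sqrt\eps\,|q|_r,\qquad\|(I-\Pi_0)\cG_\eps H\|_r\leq C\sqrt\eps\,|H|_{2,r}.
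\end{equation}
\end{lem}

\begin{proof}
The $(n,m)$ component of the equation is $(\partial_d-in\omega_m/\eps)P_mY_n=P_mH_n$, and the formula solves it. The homogeneous solution $e^{in\omega_mx_d/\eps}$ is square integrable on $x_d>0$ only if $n\im\omega_m>0$, which gives uniqueness.

By \eqref{dich}, $|\Pi_0\cG_\eps H|_{\infty,r}\leq C\sqrt D\,|H|_{2,r}$, and $\Pi_0\cG_\eps H$ vanishes for $x_d\geq D$. The kernel of $(I-\Pi_0)\cG_\eps$ is bounded by $Ce^{-c|x_d-z|/\eps}$. This function has $L^1$ norm $O(\eps)$ and $L^2$ norm $O(\sqrt\eps)$, so Young's inequality gives the last estimate. Finally, $|S_\eps q|_r\leq Ce^{-cx_d/\eps}|q|_r$.
\end{proof}

\subsection{Averaging of the resonances}

\begin{lem}\label{avg}
If $V_h=\Pi_0V_h\in E^s_T$, then
\[
\Big\|\cG_\eps\cN(S_\eps V_h)+S_\eps\int_{x_d}^\infty\oN(V_h)\,dz\Big\|_0\to0\quad\text{as }\eps\to0 .
\]
\end{lem}

\begin{proof}
On bounded subsets of $E^s_T$, both terms are Lipschitz functions of $V_h$ from the norm $|\cdot|_{2,1}$ to the norm $\|\cdot\|_0$, uniformly in $\eps$. This follows from \eqref{nl}, \eqref{dich}, \eqref{nbar} and \eqref{odeest}. The partial Fourier sums of $V_h$ in $\theta$ are bounded in $E^s_T$ and converge in $|\cdot|_{2,1}$. We may therefore assume that $V_h$ is a trigonometric polynomial in $\theta$, so that the sum \eqref{Q} is finite.

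By \eqref{odeest}, $(I-\Pi_0)\cG_\eps\cN(S_\eps V_h)$ is $O(\sqrt\eps)$. The remaining part is
\[
\Pi_0\cG_\eps\cN(S_\eps V_h)=-S_\eps\int_{x_d}^\infty S(-z/\eps)\Pi_0\cN\big(S(z/\eps)V_h(z)\big)\,dz .
\]
Since $\cN(S(\xi)V_h)=\cQ(x,\theta+\omega_1\xi,\dots,\theta+\omega_M\xi)$, the integrand equals
\[
\sum_\alpha\ \sum_{m:\ n_\alpha\im\omega_m=0}e^{i\kappa z/\eps}P_mQ_\alpha(z)e^{in_\alpha\theta},\qquad\kappa=\alpha\cdot\omega-n_\alpha\omega_m\in\R .
\]
The terms with $\kappa=0$ add up to $\oN(V_h)$. For $n_\alpha\neq0$ this is the definition of $\bE_h$, and for $n_\alpha=0$ it follows from \eqref{zero} and $\sum_mP_m=I$. For $\kappa\neq0$, the integral $\int_{x_d}^\infty e^{i\kappa z/\eps}Q_\alpha(z)\,dz$ tends to $0$ in $L^2(x')$, uniformly in $x_d$. This is the Riemann--Lebesgue lemma: it is clear for step functions, which are dense in $L^1([0,D],L^2(x'))$. All these integrals vanish for $x_d\geq D$, so they also tend to $0$ in $L^2(x_d)$.
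\end{proof}

\subsection{Error analysis}

We will use the following consequence of interpolation: a family that is bounded in $|\cdot|_{2,s}$ and tends to $0$ in $|\cdot|_{2,0}$ also tends to $0$ in $|\cdot|_{2,1}$.

\begin{proof}[Proof of Theorem \ref{main}]
By \eqref{dich}, the families $\cU^0_\eps=S_\eps V$ and $S_\eps V_h$ are bounded in $E^s_T$.

\medskip\noindent\textbf{1. The corrected approximate solution.} Let $q=V_e(0)$ and
\[
Y_\eps=S_\eps q+\cG_\eps\cN(S_\eps V_h).
\]
By \eqref{nl} and Lemma \ref{ode}, $\|Y_\eps\|_s\leq C$ and $\bD_\eps Y_\eps=\cN(S_\eps V_h)$. Also $Y_\eps=0$ in $t<0$. We have
\[
\cU^0_\eps-Y_\eps=\big[S_\eps V_h-\cG_\eps\cN(S_\eps V_h)\big]+S_\eps(V_e-q).
\]
The profile equation gives $V_h=-\int_{x_d}^\infty\oN(V_h)\,dz$, so the bracket tends to $0$ in $\|\cdot\|_0$ by Lemma \ref{avg}. At each $x_d$, the last term has $H^0_T$ norm at most $Ce^{-cx_d/\eps}|V_e(x_d)-V_e(0)|_0$. Since $V_e$ is bounded and continuous in $x_d$, this tends to $0$ uniformly and in $L^2(x_d)$. Moreover $|S_\eps V_e|_{2,0}=O(\sqrt\eps)$. Using interpolation, we obtain
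\begin{equation}\label{close}
\|\cU^0_\eps-Y_\eps\|_0\to0,\qquad|Y_\eps-S_\eps V_h|_{2,1}\to0 .
\end{equation}

\medskip\noindent\textbf{2. Convergence in $L^2$.} Let $W=U_\eps-Y_\eps$. The equations for $U_\eps$ and $Y_\eps$ show that $W\in H^1(\Omega_T\times\bT)$. Since $\cT_0(U_\eps)Y_\eps=\cN(Y_\eps)-\cM(W)\partial_\theta Y_\eps$,
\begin{gather*}
\bL_\eps(U_\eps)W=\cT_\eps(U_\eps)Y_\eps-\cN(S_\eps V_h)=-\cM(W)\partial_\theta Y_\eps+R_\eps,\\
R_\eps:=\big[\cN(Y_\eps)-\cN(S_\eps V_h)\big]+\big(\cT_\eps(U_\eps)-\cT_0(U_\eps)\big)Y_\eps .
\end{gather*}
By \eqref{nl} and \eqref{close}, $|R_\eps|_{2,0}\to0$. On $x_d=0$ we have $G=B(0)\cU^0_\eps$, and hence, by \eqref{close},
\[
B(\eps U_\eps)W=B(0)(\cU^0_\eps-Y_\eps)+\big(B(0)-B(\eps U_\eps)\big)Y_\eps\to0\quad\text{in }H^0_T .
\]
By Sobolev embedding, $U_\eps$, $\nabla_{x',\theta}U_\eps$ and $\partial_\theta Y_\eps$ are uniformly bounded. By \eqref{sing}, so is $\eps\partial_dU_\eps$. Lemma \ref{L2} therefore applies with $a=U_\eps$ for small $\eps$. Fix $\gamma$, independent of $\eps$, so large that the contribution of $\cM(W)\partial_\theta Y_\eps$ is absorbed by the left side of \eqref{est}. As $e^{-\gamma t}$ is comparable to $1$ on $[0,T]$, we get
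\begin{equation}\label{l2conv}
|W|_{2,0}+|W(0)|_0\to0 .
\end{equation}

\medskip\noindent\textbf{3. Convergence in $E^{s-1}_T$.} By \eqref{close}, \eqref{l2conv} and interpolation, $|U_\eps-S_\eps V_h|_{2,1}\to0$. Hence, by \eqref{nl},
\[
\bD_\eps W=\cT_\eps(U_\eps)U_\eps-\cN(S_\eps V_h)
\]
tends to $0$ in $|\cdot|_{2,0}$. It vanishes for $x_d\geq D$, so Lemma \ref{ode} gives
\[
\|W\|_0\leq C\big(|W(0)|_0+|\bD_\eps W|_{2,0}\big)\to0 .
\]
Together with \eqref{close}, this shows that $\|U_\eps-\cU^0_\eps\|_0\to0$. Since $U_\eps-\cU^0_\eps$ is bounded in $E^s_T$, interpolation gives convergence in $|\cdot|_{\infty,s-1}$ and in $|\cdot|_{2,s}$, that is, in $E^{s-1}_T$. The last assertion of the theorem follows from $H^{s-1}_T\subset L^\infty$ on setting $\theta=\beta\cdot x'/\eps$.
\end{proof}

\section{Construction of the exact solution and the profile}\label{s3}

In this section all norms are taken on $t<T_0$, where $T_0\leq\min(1,T)$ is to be chosen. No constant $C$ depends on $T_0$ or $\eps$.

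\subsection{Solution of the singular system}

We follow the usual scheme of bounds in a high norm and contraction in a low norm.

\begin{proof}[Proof of Theorem \ref{exist}(i)]
Mollify $G$ at scale $2^{-n}$ with a kernel supported in $t>0$. This gives real $G_n\in H^\infty$, supported in a fixed set $\{t\geq0,\ |y|\leq R\}$, with $|G_n|_{s+1}\leq|G|_{s+1}$ and $|G_n-G|_0\leq C2^{-n}$. Starting from $U^0=0$, we solve
\[
\bL_\eps(U^n)U^{n+1}=0,\qquad B(\eps U^n)U^{n+1}|_{x_d=0}=G_n,\qquad U^{n+1}=0\text{ in }t<0.
\]
We claim that $U^n$ is real, lies in $H^\infty$, vanishes for $|x''|\geq D$, and satisfies
\begin{equation}\label{ind}
|U^n|_{E^s_{T_0}}+|U^n(0)|_{s+1}\leq1 .
\end{equation}
The bound \eqref{ind} for two consecutive iterates controls $U^n$ and $\nabla_{x',\theta}U^n$ in $L^\infty$, and the equation for $U^n$ then controls $\eps\partial_dU^n$. So for small $\eps$ the iterates satisfy \eqref{lip} with a constant $K$ fixed in advance. Assume the claim up to $n$, and write $a=U^n$, $W=U^{n+1}$.

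\medskip\noindent\textbf{1. Existence and support.} By \eqref{shift}, the problem for $W$ is a family of problems for $W_{[\theta]}$, each solved by Proposition \ref{kreiss}(b). The coefficients and data are smooth and periodic in $\theta$. Applying the estimates in (b) to difference quotients in $\theta$ shows that the solution is too. Thus $W\in H^\infty$, and $W$ is real by uniqueness.

Let $\psi=\min\{1,\delta(|x''|-R)_+\}$. Then $|\bL_\eps(a)(e^{\gamma\psi}W)|\leq C\gamma\delta e^{\gamma\psi}|W|$ pointwise, and $e^{\gamma\psi}G_n=G_n$ on $x_d=0$. If $\delta=\delta(K)$ is small, \eqref{est} applied to $e^{\gamma\psi}W$ gives
\[
\gamma^{1/2}|e^{\gamma(\psi-t)}W|_{2,0}\leq C|G_n|_0 .
\]
Letting $\gamma\to\infty$, we find that $W=0$ where $\psi>t$. In particular $W=0$ for $|x''|\geq D:=R+1/\delta$.

\medskip\noindent\textbf{2. The high norm.} Let $X=|W|_{E^s_{T_0}}+|W(0)|_{s+1}$. Since $\bD_\eps W=\cT_\eps(a)W$, Lemma \ref{ode} and \eqref{nl} give $|W|_{\infty,s}\leq C(|W(0)|_s+|W|_{2,s+1})$. Thus
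\begin{equation}\label{X}
X\leq C\big(|W|_{2,s+1}+|W(0)|_{s+1}\big).
\end{equation}
A derivative $\partial^\nu$ in $(x',\theta)$ with $|\nu|\leq s+1$ commutes with $\bD_\eps$. At each $x_d$, Moser's commutator estimate gives
\[
|[\partial^\nu,\cT_\eps(a)]W|_0\leq C\big(|W|_{s+1}+|a|_{s+1}|W|_s\big).
\]
By \eqref{ind}, it follows that $|\bL_\eps(a)\partial^\nu W|_{2,0}\leq CX$. On the boundary, \eqref{ind} gives $|B(\eps a)-B(0)|_{s+1}\leq C\eps$, so $|(B(\eps a)\partial^\nu W)(0)|_0\leq|G|_{s+1}+C\eps X$. Apply \eqref{est} to $\partial^\nu W$ with $\gamma=1/T_0\geq\gamma_0$, sum over $\nu$, and use \eqref{X}:
\[
X\leq C(T_0^{1/2}+\eps)X+C|G|_{H^{s+1}_{T_0}} .
\]
The last norm tends to $0$ with $T_0$, because $G=0$ in $t<0$. Hence $X\leq1$ for small $T_0$ and $\eps_0$, and the claim follows.

\medskip\noindent\textbf{3. The limit.} For $n\geq1$, the difference $Z=U^{n+1}-U^n$ satisfies
\begin{gather*}
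\bL_\eps(U^n)Z=\big(\cT_\eps(U^n)-\cT_\eps(U^{n-1})\big)U^n,\\
B(\eps U^n)Z=G_n-G_{n-1}-\big(B(\eps U^n)-B(\eps U^{n-1})\big)U^n\quad\text{on }x_d=0 .
\end{gather*}
Let $e_n=|Z|_{2,0}+|Z(0)|_0$. By \eqref{est}, $e_n\leq C(T_0^{1/2}+\eps)e_{n-1}+C2^{-n}$. So $\sum e_n<\infty$ after decreasing $T_0$ and $\eps_0$. By interpolation and the equation, $U^n$ converges in $H^1(\Omega_{T_0}\times\bT)$ to a solution $U_\eps$ of \eqref{sing}. The limit inherits the support of the iterates and, by weak compactness, the bound \eqref{ind}. It is continuous in $x_d$ with values in $H^s_{T_0}$, since \eqref{sing} gives $\partial_dU_\eps\in L^2(x_d,H^s_{T_0})$.
\end{proof}

\subsection{Solution of the profile equations}

\begin{proof}[Proof of Theorem \ref{exist}(ii)]
Take the solutions just constructed. They satisfy \eqref{ind} and are supported in a fixed bounded set. The functions $H_\eps=\cT_\eps(U_\eps)U_\eps$ are bounded in $|\cdot|_{2,s}$. Put
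\[
V_\eps=S(-x_d/\eps)\Pi_0U_\eps,\qquad q_\eps=\Pi_+U_\eps(0).
\]
Then $V_\eps$ is bounded in $E^s_{T_0}$, $\partial_dV_\eps=S(-x_d/\eps)\Pi_0H_\eps$ is bounded in $|\cdot|_{2,s}$, and $q_\eps$ is bounded in $H^{s+1}_{T_0}$. By the theorems of Rellich and Arzel\`a--Ascoli, along some sequence $\eps\to0$,
\[
\|V_\eps-V_h\|_0\to0,\qquad|q_\eps-q|_0\to0 .
\]
The limits inherit these bounds. Hence $V_h=\Pi_0V_h\in E^s_{T_0}$ and $q=\Pi_+q\in H^{s+1}_{T_0}$, and both vanish in $t<0$. They are real, because $\Pi_0$, $\Pi_+$ and $S(\xi)$ commute with complex conjugation.

By Lemma \ref{ode},
\[
U_\eps=S_\eps V_\eps+S_\eps q_\eps+(I-\Pi_0)\cG_\eps H_\eps,\qquad S_\eps V_\eps=\Pi_0\cG_\eps H_\eps .
\]
The first identity and \eqref{odeest} show that $U_\eps(0)\to V_h(0)+q$ in $H^0_{T_0}$. Therefore $B(0)(V_h(0)+q)=G$. They also show that $|U_\eps-S_\eps V_h|_{2,0}\to0$. By interpolation and \eqref{nl}, $|H_\eps-\cN(S_\eps V_h)|_{2,0}\to0$. The second identity and Lemma \ref{avg} now give
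\[
\Big\|S_\eps\Big(V_h+\int_{x_d}^\infty\oN(V_h)\,dz\Big)\Big\|_0\to0 .
\]
Since $S_\eps^{-1}$ is uniformly bounded on the range of $\Pi_0$, the expression in parentheses is zero. Thus $\partial_dV_h=\oN(V_h)$. For any real $\chi\in C_c^\infty([0,D))$ with $\chi(0)=1$, the function $V=V_h+\chi(x_d)q$ is a real leading profile.
\end{proof}

\begin{rem}
If $V$ and $V'$ are two leading profiles on $t<T_0$, Theorem \ref{main} gives $\|S_\eps(V-V')\|_0\to0$. Applying $\Pi_0$ shows that $V_h=V_h'$, and evaluating at $x_d=0$ shows that $V_e(0)=V_e'(0)$. So on their common time interval, the profile constructed here has the same hyperbolic part and the same elliptic traces as the one in \cite{h}.
\end{rem}

\end{document}
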